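\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,bottom=30mm,left=35mm,right=35mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Heis}{\mathsf{Heis}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Isom}{\mathsf{Isom}}
\newcommand{\Or}{\mathsf{O}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\hG}{\widehat{G}}

\begin{document}

\title[Compact conformal quotients of plane waves]{Compact conformal quotients of homogeneous plane waves: a short proof of Mehidi's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

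\begin{abstract}
Mehidi described the similarity groups acting properly discontinuously and cocompactly on a non-flat homogeneous plane wave, and deduced that the compact quotients have non-essential conformal groups. We give short proofs of both results, in the opposite order. One contraction argument shows that the normalizer of such a group preserves the explicit metric $e^{-2\kappa u}g$ for some constant $\kappa$. This gives non-essentiality with no knowledge of the structure of the group. The structure then follows from the classical argument for Bieberbach's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A diffeomorphism $\phi$ of a Lorentzian manifold $(X,g)$ is conformal if $\phi^*g=\lambda^2g$ for a positive function $\lambda$, and it is a \textbf{similarity} if $\lambda$ is constant. A group of conformal transformations is \textbf{non-essential} if it preserves a metric conformal to $g$. By a compact conformal quotient of $X$ we mean a manifold $\Gamma\backslash X$, where $\Gamma\subset\Conf(X)$ acts freely, properly discontinuously and cocompactly.

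\subsection{Similarity groups of homogeneous plane waves}
The $1$-connected complete homogeneous plane waves are the spaces $X=\R\times\R^n\times\R$, $n\geq1$, with coordinates $(u,x,v)$ and metric
\begin{equation}\label{metric}
g=2\,du\,dv+\langle S(u)x,x\rangle\,du^2+|dx|^2,\qquad S(u)=e^{uF}Be^{-uF},
\end{equation}
where $B$ is symmetric and $F$ is skew-symmetric \cite{BO,HMZ}. The metric is flat when $B=0$, and conformally flat when $B$ is scalar. Each incomplete $1$-connected homogeneous plane wave is globally conformal to one of these spaces \cite{HS,AG}.

A group of similarities acting properly discontinuously and cocompactly must be isometric if $X$ is Minkowski space (Kamishima \cite{Ka}), or a Cahen--Wallach space of imaginary type (Leistner and Teisseire \cite{LT}). Mehidi found that this fails for other plane waves, and proved the following.

\begin{theorem}[{\cite[Theorems 1.1 and 3.1]{M}}]\label{thmA}
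Let $\Gamma$ be a group of similarities of a non-flat $1$-connected complete homogeneous plane wave, acting properly discontinuously and cocompactly. If $\Gamma$ is not isometric, then it is an extension of its subgroup of isometries by an infinite cyclic group, and it is virtually $\Z\ltimes\Z^{n+1}$.
\end{theorem}

\subsection{The Lichnerowicz conjecture}
The Lorentzian Lichnerowicz conjecture predicts that a compact Lorentzian manifold with essential conformal group is conformally flat. Under homogeneity assumptions, the results of Alekseevsky and Galaev \cite{AG} and of Leistner, Mehidi and Zeghib \cite{LMZ} single out plane waves as the models to be examined. For their compact quotients, the answer is Mehidi's second theorem.

\begin{theorem}[{\cite[Theorems 1.3 and 4.1]{M}}]\label{thmB}
Every compact conformal quotient of a non-flat $1$-connected homogeneous plane wave has a non-essential conformal group.
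\end{theorem}

\subsection{The proofs, and earlier work}
The only earlier proofs we know are those of \cite{M}. There, $\Gamma$ is mapped to $\R^2$ by recording the translation in $u$ and the logarithm of the similarity ratio, and the possible closures of the image are examined in turn. This uses nilpotent syndetic hulls and their properties from \cite{HKMZ}, and the theorem of Fried, Goldman and Hirsch on nilpotent affine holonomy \cite{FGH}. Theorem \ref{thmB} is then derived from Theorem \ref{thmA} through a second case analysis, for the normalizer.

Our starting point is that a contracting element of the normalizer contradicts cocompactness directly. So the image of the normalizer in $\R^2$ misses an open cone and, being a group, lies on a line. If $\kappa$ is the slope of this line, the metric $e^{-2\kappa u}g$ is invariant. When $X$ is not conformally flat, this is the entire proof of Theorem \ref{thmB}. Theorem \ref{thmA} then reduces to one statement, the discreteness of the linear part of $\Gamma$. The only result on discrete groups needed for it is the Zassenhaus lemma.

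Several ingredients are borrowed. Conjugation by a contraction is used against properness in \cite{LT,M}, and a rescaling by a function of $u$ is used in \cite{M}. The exponential factor is the known conformal change between complete and incomplete plane waves \cite{HS,AG}. The use of dilations together with the Zassenhaus lemma belongs to the Bieberbach--Auslander theory \cite{Au}, and appears in \cite{HKMZ,M}. Proposition \ref{discrete} adapts the usual commutator proof of Bieberbach's theorem; its first step, that $\Gamma$ meets the center of the Heisenberg group trivially, is also in \cite{M}.

The proofs in \cite{M} take place in the similarity group, which is identified there with $\Conf(X)$. This identification fails when $B$ is a negative scalar. We include an appendix on the conformally flat models, so that Theorem \ref{thmB} is proved exactly as stated. The appendix is not needed to recover what is proved in \cite{M} for similarities.

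\subsection*{Organization of the paper}
Section 2 writes the similarity group in coordinates. Section 3 constructs the invariant metric and proves Theorem \ref{thmA}. Section 4 proves Theorem \ref{thmB}, and can be read right after Proposition \ref{slope}.

\section{Preliminaries}
In Sections 2 and 3, $X$ is the space \eqref{metric} with $B\neq0$. The level sets of $u$ are called \emph{leaves}, and the null geodesic $u\mapsto(u,0,0)$ is called the \emph{axis}. The material of this section is known \cite{BO,HMZ,LT,AG}; we include proofs for completeness.

\subsection{Heisenberg group}
Let $E$ be the $2n$-dimensional space of solutions $\beta:\R\to\R^n$ of $\beta''=S\beta$. It carries the symplectic form $\omega(\beta,\alpha)=\langle\beta,\alpha'\rangle-\langle\beta',\alpha\rangle$. For $(\beta,c)\in E\times\R$, the map
$$h_{\beta,c}(u,x,v)=\big(u,\ x+\beta(u),\ v+c-\langle\beta'(u),x+\tfrac12\beta(u)\rangle\big)$$
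is an isometry, and $h_{\beta,c}\,h_{\alpha,d}=h_{\beta+\alpha,\,c+d+\omega(\beta,\alpha)/2}$. These maps form the Heisenberg group $\Heis$, with center $Z=\{h_{0,c}\}$.

\subsection{Similarity group and conformal group}
Let $\widehat Q$ be the group of maps
$$(u,x,v)\mapsto(\varepsilon u+b,\ \lambda Ax,\ \varepsilon\lambda^2v),$$
where $\varepsilon=\pm1$, $b\in\R$, $\lambda>0$, $A\in\Or(n)$, and $S(\varepsilon u+b)=AS(u)A^{-1}$ for all $u$. Such a map multiplies $g$ by $\lambda^2$.

\begin{fact}\label{group}
The similarity group of $X$ is $\hG=\widehat Q\ltimes\Heis$. If $B$ is not scalar, then $\Conf(X)=\hG$.
\end{fact}

\begin{proof}
The Jacobi operator $J_Y=R(\cdot,Y)Y$ satisfies $\tr J_Y^2=du(Y)^4\tr B^2$. Hence a similarity $\phi$, of ratio $\lambda$, satisfies $u\circ\phi=\varepsilon u+b$. The group $\Heis$ is transitive on null geodesics transverse to the leaves, so we may assume that $\phi$ preserves the axis. The coordinate frame is parallel along the axis, so the matrix of $d\phi$ is constant there. It sends $\partial_u$ to $\varepsilon\partial_u$ and $\partial_v=\nabla u$ to $\varepsilon\lambda^2\partial_v$, and thus acts on their orthogonal complement as $\lambda A$ with $A\in\Or(n)$. Invariance of the curvature gives $S(\varepsilon u+b)=AS(u)A^{-1}$. So $\phi$ has the same $1$-jet as an element of $\widehat Q$, and is equal to it.

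Next, suppose that $\phi^*g=e^{2\sigma}g$ and $u\circ\phi=\tau(u)$. Then $\tau'du$ is parallel for $e^{2\sigma}g$, that is,
$$\tau''du\otimes du-\tau'(d\sigma\otimes du+du\otimes d\sigma)+\tau'g(\nabla\sigma,\nabla u)\,g=0.$$
The first two terms together have rank at most $2$, so the last one vanishes, and $2\tau'd\sigma=\tau''du$. Thus
\begin{equation}\label{factor}
u\circ\phi=\tau(u)\quad\Longrightarrow\quad\phi^*g=\mathrm{const}\cdot|\tau'(u)|\,g.
\end{equation}
The trace identity above also holds for the Weyl tensor, with $B$ replaced by its trace-free part. If $B$ is not scalar, it gives $\phi^*du=\pm du$ for every conformal $\phi$, and $\phi$ is a similarity by \eqref{factor}.
\end{proof}

\noindent\textbf{Notation.} Let $Q\subset\widehat Q$ be the subgroup where $\varepsilon=1$, and let $G=Q\ltimes\Heis$, of index at most $2$ in $\hG$. We write the elements of $Q$ as $q=(b,\lambda,A)$, so that $Q$ is a closed subgroup of the direct product $\R\times\R_{>0}\times\Or(n)$. Let $r:G\to Q$ be the projection. We regard $b,\lambda,A$ as morphisms on $G$, and set
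$$p=(b,\log\lambda):G\to\R^2.$$
The group $Q$ acts linearly on $E$ by $(q\beta)(u+b)=\lambda A\beta(u)$, and
\begin{equation}\label{conj}
q\,h_{\beta,c}\,q^{-1}=h_{q\beta,\lambda^2c},\qquad\omega(q\beta,q\alpha)=\lambda^2\omega(\beta,\alpha).
\end{equation}
The group $G$ acts affinely on $E$, the element $h_{\beta,c}\,q$ acting by $\alpha\mapsto q\alpha+\beta$. Conjugation by $\Heis$ moves the origin of $E$ and does not change $r$. Finally, put $\|\beta\|^2=|\beta(0)|^2+|\beta'(0)|^2$. Since $S$ is bounded, Gr\"onwall's inequality gives a constant $C$ such that
\begin{equation}\label{gronwall}
\|q\beta\|\leq\lambda e^{C|b|}\|\beta\|\qquad\text{for all }q=(b,\lambda,A)\in Q,\ \beta\in E.
\end{equation}

\section{Proper cocompact groups of similarities}

Here is the precise form of Theorem \ref{thmA}.

\begin{theorem}\label{structure}
Let $\Gamma\subset\hG$ act properly discontinuously and cocompactly on $X$, and assume that $\Gamma\not\subset\Isom(X)$. Then
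\begin{itemize}
\item $\Gamma\subset G$, $p(\Gamma)\simeq\Z$, and $\Gamma=\langle\hat\gamma\rangle\ltimes\Lambda$, where $\Lambda=\Gamma\cap\Isom(X)$;
\item $\Gamma_0=\Gamma\cap\Heis$ has finite index in $\Lambda$, and $\Gamma_0\simeq\Z^{n+1}$.
\end{itemize}
\end{theorem}

\subsection{The invariant metric}
We will use cocompactness in the following form.

\begin{observation}\label{bounded}
Let $\Gamma\subset G$ act cocompactly, with $\lambda=e^{\kappa b}$ on $\Gamma$ for some $\kappa\in\R$. Let $f:X\to\R$ be locally bounded, with $f\circ\gamma=\lambda(\gamma)^jf$ for some $j$ and all $\gamma\in\Gamma$. Then $f$ is bounded on each leaf.
\end{observation}

Indeed, $e^{-j\kappa u}f$ is locally bounded and $\Gamma$-invariant, hence bounded.

\begin{proposition}\label{slope}
Let $\Gamma\subset\hG$ act properly discontinuously and cocompactly on $X$, and let $N$ be its normalizer in $\hG$. There is $\kappa\in\R$ such that $\lambda=e^{\kappa b}$ on $N\cap G$, and $N$ preserves the metric $e^{-2\kappa u}g$. If $\kappa\neq0$, then $N\subset G$.
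\end{proposition}

\begin{proof}
Replacing $\Gamma$ by $\Gamma\cap G$ can only enlarge $N$, so we assume $\Gamma\subset G$. By cocompactness, $b(\Gamma)\neq0$. We claim that
\begin{equation}\label{cone}
|\log\lambda|\leq C|b|\quad\text{on }N\cap G.
\end{equation}
Otherwise, taking an inverse if necessary, some $\phi\in N\cap G$ has $\lambda(\phi)e^{C|b(\phi)|}<1$. By \eqref{gronwall}, $\phi$ is a contraction of $E$. Conjugating $\phi$ and $\Gamma$ by an element of $\Heis$, we may assume that its fixed point is $0$, that is, $\phi\in ZQ$. Since $\lambda(\phi)\neq1$, a further conjugation by an element of $Z$ gives $\phi\in Q$.

Let $\gamma=h_{\beta,c}\,q\in\Gamma$. Then $\Gamma$ contains the elements
$$\phi^k\gamma\phi^{-k}=h_{\phi^k\beta,\,\lambda(\phi)^{2k}c}\cdot\phi^kq\phi^{-k},\qquad k\geq0.$$
The first factor tends to $1$, and the second sends the origin of $X$ to $(b(\gamma),0,0)$. By properness the sequence takes finitely many values, which forces $(\beta,c)=0$. So $\Gamma\subset Q$, and $\Gamma$ acts properly discontinuously on the axis. Therefore $b(\Gamma)$ is cyclic and $\Gamma\cap\ker b$ is finite, so $\log\lambda$ is proportional to $b$ on $\Gamma$. Now $f=|x|$ contradicts Observation \ref{bounded}. This proves \eqref{cone}.

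A subgroup spanning $\R^2$ contains a lattice, and so meets every non-empty open cone. By \eqref{cone}, $p(N\cap G)$ therefore lies on a line $\log\lambda=\kappa b$. For $\phi\in N\cap G$ we get
$$\phi^*(e^{-2\kappa u}g)=e^{-2\kappa(u+b(\phi))}\lambda(\phi)^2g=e^{-2\kappa u}g.$$
Finally, let $\phi\in N\smallsetminus G$. Conjugation by $\phi$ preserves $\lambda$ and changes the sign of $b$, so $\kappa=0$. Then $\phi^2\in N\cap G$ is an isometry of $g$, and hence so is $\phi$.
\end{proof}

\subsection{Two lemmas}
The first lemma restricts the invariant subspaces of $E$. For a subspace $W\subset E$, write $W(u)=\{\alpha(u):\alpha\in W\}\subset\R^n$.

\begin{lemma}\label{span}
Let $\Gamma\subset G$ act cocompactly, with $\lambda=e^{\kappa b}$ on $\Gamma$. Let $W\subset E$ be a linear subspace preserved by the affine action of $\Gamma$.
\begin{enumerate}
\item $W(u)=\R^n$ for all $u$.
\item If $\omega$ vanishes on $W$, then letting $h_{\beta,c}\,q$ act by $y\mapsto\lambda(q)^2y+c$ defines an action of $\Gamma$ on $\R$ without a global fixed point.
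\end{enumerate}
\end{lemma}

\begin{proof}
Every $h_{\beta,c}\,q\in\Gamma$ has $\beta\in W$ and $qW=W$. So it multiplies the function $f=\operatorname{dist}(x,W(u))\leq|x|$ by $\lambda(q)$, and Observation \ref{bounded} gives (1).

In (2) we have $\dim W\leq n$, so every evaluation map $W\to W(u)=\R^n$ is bijective. Hence $(u,\alpha,y)\mapsto h_{\alpha,y}(u,0,0)$ is a diffeomorphism $\R\times W\times\R\to X$. By \eqref{conj}, in these coordinates $h_{\beta,c}\,q$ acts as
$$(u,\alpha,y)\mapsto(u+b,\ q\alpha+\beta,\ \lambda^2y+c).$$
If $\Gamma$ fixed $y_0\in\R$, then $f=y-y_0$ would contradict Observation \ref{bounded}.
\end{proof}

The second lemma rests on the Zassenhaus lemma.

\begin{fact}[{\cite[Theorem 8.16]{R}}]\label{zass}
Every Lie group has an open identity neighborhood $\mathcal U$ such that, for each discrete subgroup $\Delta$, the set $\Delta\cap\mathcal U$ lies in a connected nilpotent Lie subgroup.
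\end{fact}

\begin{lemma}\label{central}
Let $\Gamma\subset G$ be discrete. Every $q\in r(\Gamma)$ close enough to $1$ commutes with a finite index subgroup of $r(\Gamma)$.
\end{lemma}

\begin{proof}
Take $\mathcal U\subset G$ as in Fact \ref{zass}. Since $\Or(n)$ is compact, $Q$ has a conjugation-invariant identity neighborhood $U\subset\mathcal U$. Let $d_t=(0,t,I)\in Q$. By \eqref{conj}, $d_t\gamma d_t^{-1}\to r(\gamma)$ as $t\to0$, for every $\gamma\in G$.

Let $\gamma_1,\gamma_2\in\Gamma\cap r^{-1}(U)$. Applying Fact \ref{zass} to $d_t\Gamma d_t^{-1}$ for small $t$, we see that $A(\gamma_1)$ and $A(\gamma_2)$ lie in a connected nilpotent subgroup of $\Or(n)$. Such a subgroup is abelian, so the elements of $r(\Gamma)\cap U$ commute with each other.

In particular, the $r(\Gamma)$-conjugates of an element $q\in r(\Gamma)\cap U$ commute. They differ only in their orthogonal parts, which are simultaneously diagonalizable over $\mathbb C$ and have the same eigenvalues. So there are finitely many of them.
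\end{proof}

\subsection{Proof of Theorem \ref{structure}}
Let $\Gamma$ be as in the theorem. By Proposition \ref{slope}, $\Gamma\subset G$ and $\lambda=e^{\kappa b}$ on $\Gamma$, with $\kappa\neq0$.

\begin{proposition}\label{discrete}
The group $r(\Gamma)$ is discrete.
\end{proposition}

\begin{proof}
Conjugation by an element of $\Gamma$ with $\lambda<1$ contracts $Z$, so $\Gamma\cap Z=\{1\}$. Hence $\Gamma_0=\Gamma\cap\Heis$ is abelian. In the coordinates $(\beta,c)$, it is a discrete additive subgroup of $E\times\R$.

Suppose that $r(\Gamma)$ is not discrete. Choose $\gamma=h_{\beta,c}\,q\in\Gamma$ with $q=(b,\lambda,A)\neq1$ so close to $1$ that Lemma \ref{central} applies, $|\lambda^2-1|<1$, and $\|q-1\|<1$ on $E$. After passing to a finite index subgroup containing $\gamma$ and $\Gamma_0$, we may assume that $\gamma$ is central modulo $\Gamma_0$. Consequently:
\begin{itemize}
\item[$(*)$] if $\Gamma$ acts on a set, $\Gamma_0$ acts trivially, and $\gamma$ has a unique fixed point, then $\Gamma$ fixes that point.
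\end{itemize}
Conjugation by $\gamma$ acts on $\Heis=E\times\R$ as the linear map
$$T(\alpha,d)=\big(q\alpha,\ \lambda^2d+\omega(\beta,q\alpha)\big).$$
The map $T-1$ has spectral radius less than $1$, and sends the discrete group $\Gamma_0$ into itself. Consequently:
\begin{itemize}
\item[$(**)$] every element of $\Gamma_0$ is annihilated by a power of $T-1$.
\end{itemize}
Both statements remain true if $\Gamma$ and $\gamma$ are conjugated by an element of $\Heis$.

Let $W=\ker(q-1)^{2n}\subset E$. It is $r(\Gamma)$-invariant, so $\Gamma$ acts affinely on $E/W$. There $\Gamma_0$ acts trivially by $(**)$, and $\gamma$ has a unique fixed point. By $(*)$, after conjugation by an element of $\Heis$, the affine action of $\Gamma$ preserves $W$.

If $\lambda=1$, then $b=0$, and $q$ acts on $E$ as the Euclidean isometry $\alpha\mapsto A\alpha$. So $q$ is the identity on $W$. As $W(0)=\R^n$ by Lemma \ref{span}(1), we get $A=I$, contradicting $q\neq1$.

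If $\lambda\neq1$, then $\omega$ vanishes on $W$, because $q$ is unipotent on $W$ and multiplies $\omega$ by $\lambda^2$. Since $\beta\in W$, we have $T(\alpha,d)=(q\alpha,\lambda^2d)$ on $W\times\R$, and $(**)$ gives $\Gamma_0\subset W\times\{0\}$. So $\Gamma_0$ acts trivially on the line of Lemma \ref{span}(2), where $\gamma$ has a unique fixed point. By $(*)$ this point is fixed by $\Gamma$, contradicting that lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Since $r(\Gamma)$ is discrete and $\Or(n)$ is compact, $p(\Gamma)$ is discrete. It is a non-trivial subgroup of the line $\log\lambda=\kappa b$, so $p(\Gamma)\simeq\Z$. As $\kappa\neq0$, the morphisms $p$, $b$ and $\lambda$ have the same kernel $\Lambda$ in $\Gamma$. Thus $\Gamma=\langle\hat\gamma\rangle\ltimes\Lambda$, for any $\hat\gamma$ such that $p(\hat\gamma)$ generates $p(\Gamma)$. The group $\Lambda/\Gamma_0\simeq r(\Lambda)$ is a discrete subgroup of $\Or(n)$, hence finite.

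Since $b(\Gamma)$ is discrete, the $\Gamma$-translates of the leaf $\{u=0\}\simeq\R^{n+1}$ form a locally finite family. So the stabilizer $\Lambda$ of this leaf acts cocompactly on it, and so does $\Gamma_0$. Being a discrete subgroup of the vector space $E\times\R$, the group $\Gamma_0$ is isomorphic to some $\Z^k$. The quotient of the leaf by $\Gamma_0$ is then a closed $(n+1)$-manifold homotopy equivalent to a $k$-torus, so $k=n+1$.
\end{proof}

\section{Non-essentiality}

Here is the precise form of Theorem \ref{thmB} for the conformally curved models.

\begin{theorem}\label{iness}
Let $X$ be the space \eqref{metric} with $B$ not scalar, and let $M=\Gamma\backslash X$ be a compact conformal quotient. There is $\kappa\in\R$ such that $e^{-2\kappa u}g$ descends to a $\Conf(M)$-invariant metric on $M$. Moreover, $\kappa=0$ if and only if $\Gamma\subset\Isom(X)$.
\end{theorem}

\begin{proof}
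As $X$ is $1$-connected, $\Conf(M)=N/\Gamma$, where $N$ is the normalizer of $\Gamma$ in $\Conf(X)=\hG$. By Proposition \ref{slope}, $N$ preserves $e^{-2\kappa u}g$. The last assertion holds because $\lambda=e^{\kappa b}$ on $\Gamma\cap G$ and $b(\Gamma\cap G)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The statement is conformally invariant, so we may assume that $X$ is given by \eqref{metric}. Theorem \ref{iness} leaves only the case $B=sI$. If $s\neq0$, then the normalizer of $\Gamma$ in $\Conf(X)$ is conjugate into $\hG$, by Lemma \ref{flat} and Proposition \ref{exception} below, and the same proof applies.

The value $s=0$ arises because a non-flat incomplete plane wave can be conformal to Minkowski space. In that case $\Conf(X)$ consists of similarities by Lemma \ref{flat}, and $\Gamma$ is isometric by Kamishima's theorem \cite[Theorem A]{Ka}, recalled in the introduction. The elements of $\Conf(M)$ are then similarities of a manifold of finite volume, hence isometries.
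\end{proof}

\appendix
\section{The conformally flat models}

Here $S=sI$ is constant, and we compare $\Conf(X)$ with the similarity group. The first lemma is a standard argument with null geodesics; compare \cite{KR}.

\begin{lemma}\label{flat}
If $s\geq0$, every conformal transformation of $X$ is a similarity. If $s<0$, every conformal transformation permutes the leaves.
\end{lemma}

\begin{proof}
Write $\phi^*g=\Omega^{-2}g$. We have $\Ric=-ns\,du^2$, and $\phi^*\Ric=\Ric+n\Omega^{-1}\nabla^2\Omega$ on null vectors. Consider a null geodesic with affine parameter $t$, and put $a=du/dt$. Its image under $\phi$ has affine parameter $\int\Omega^{-2}dt$, so $d(u\circ\phi)/dt=a_1\Omega^{-2}$ for a constant $a_1$. Hence
\begin{equation}\label{ode}
\Omega''=sa^2\Omega-sa_1^2\Omega^{-3},\qquad\text{and so}\qquad(\Omega^2)'''=4sa^2(\Omega^2)'.
\end{equation}
If $sa^2\geq0$, then $\Omega^2$ is a polynomial of degree at most $2$, or a combination of $1$ and $e^{\pm2a\sqrt s\,t}$. It is positive, and $\int\Omega^{-2}dt$ diverges at both ends by completeness, so it is constant. For $s\geq0$ this applies to all null geodesics, and $d\Omega=0$. For $s<0$ it applies when $a=0$, and gives $a_1=0$. So $\phi$ preserves $\R\partial_v$ and its orthogonal $\ker du$.
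\end{proof}

Now let $s<0$. Rescaling $u$ and $v$, we take $s=-1$. Put $e_u=(\cos u,\sin u)$, and identify $E$ with $\mathrm{Hom}(\R^2,\R^n)$ by $\beta(u)=\beta(e_u)$.

Let $\phi$ be conformal, with $u\circ\phi=\tau(u)$ and $\tau'>0$. By \eqref{factor} and \eqref{ode}, $\rho=(\tau')^{-1/2}$ solves $\rho''+\rho=\rho^{-3}$. The solutions of this equation are the functions $|me_u|$ with $m\in\SL_2(\R)$. Multiplying $m$ by a rotation, we get $me_u=\rho(u)e_{\tau(u)}$. A direct computation shows that
$$\phi_\tau(u,x,v)=\Big(\tau(u),\ \frac{x}{\rho(u)},\ v+\frac{\rho'(u)}{2\rho(u)}|x|^2\Big)$$
is conformal. Since $\phi\,\phi_\tau^{-1}$ preserves $u$, it is a similarity by \eqref{factor}. Thus
$$\phi=h_{\beta,c}\cdot(0,\lambda,A)\cdot\phi_\tau.$$
The case $\tau'<0$ is obtained by composing with $(u,x,v)\mapsto(-u,x,-v)$, to which we assign $m=\mathrm{diag}(1,-1)$. Then $\tau,m,\lambda,A$ are morphisms on $\Conf(X)$, and $\hG=m^{-1}(\Or(2))$. The map $\phi$ permutes the surfaces $\{x=\alpha(u)\}$, $\alpha\in E$, by $\alpha\mapsto\lambda A\alpha m^{-1}+\beta$. An increasing $\tau$ commutes with $u\mapsto u+\pi$. So if it has a fixed point, it moves every point by less than $\pi$.

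\begin{proposition}\label{exception}
Let $s=-1$, and let $\Gamma\backslash X$ be a compact conformal quotient. Then the normalizer $N$ of $\Gamma$ in $\Conf(X)$ is conjugate into $\hG$.
\end{proposition}

\begin{proof}
We must show that $m(N)$ is bounded. We may assume that $\tau'>0$ on $\Gamma$.\smallskip

\noindent\textbf{Step 1.} \emph{If $\gamma\in\Gamma$ preserves a leaf, then $\lambda(\gamma)=1$ and $m(\gamma)$ is unipotent.}

The eigenvalues of $m=m(\gamma)$ are positive. For each eigenvalue $\mu$ there is a $\gamma$-invariant leaf, on which $\gamma$ has the form $(x,v)\mapsto(\lambda\mu^{-1}Ax+x_0,\ \lambda^2v+f(x))$. If $\lambda\neq1$, we can choose $\mu\neq\lambda$, and $\gamma$ has a fixed point. So $\lambda=1$.

Suppose that $m$ is hyperbolic. Then $\gamma$ and its non-trivial powers have a unique fixed point in $E$. After conjugation this point is $0$, and $\gamma=h_{0,c}\,(0,1,A)\,\phi_\tau$. For $z=(u,x,v)$, put $z_k=(u,x,v-kc)$. If $e_u$ is not an eigenvector of $m$, then $\rho_k=|m^ke_u|$ is comparable to $\|m^k\|$, while $|\rho_k'|\leq\|m^k\|$. So the sequence $(\gamma^kz_k)_{k\geq0}$ is bounded.

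Let $\delta\in\Gamma$, and put $j_k=\lfloor k/\lambda(\delta)^2\rfloor$. Since $\delta$ multiplies $\partial_v$ by $\lambda(\delta)^2$, the sequence $\delta\gamma^{j_k}\delta^{-1}z_k$ is also bounded, for generic $z$. By properness, $\gamma^k\delta\gamma^{-j_k}\delta^{-1}$ takes finitely many values. So a non-trivial power of $\gamma$ is a power of $\delta\gamma\delta^{-1}$, and $\delta$ fixes $0\in E$. Thus $\Gamma$ acts freely and properly on the plane $\{x=0\}$. This is impossible, as its cohomological dimension is $n+2$.\smallskip

\noindent\textbf{Step 2.} \emph{The group $m(\Gamma)$ fixes a point of the hyperbolic plane or of its boundary.}

This is standard for groups without hyperbolic elements \cite[\S5.1]{Be}. Otherwise, choose $\gamma\in\Gamma$ and a basis with $m(\gamma)=\mathrm{diag}(\mu,\mu^{-1})$, $\mu>1$. For $\delta\in\Gamma$, let $\theta(\delta)$ be the product of the off-diagonal entries of $m(\delta)$. With $\nu=(\mu-\mu^{-1})^2$, one computes
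$$\tr m([\gamma,\delta])=2-\nu\,\theta(\delta),\qquad\theta(\delta\gamma\delta^{-1})=-\nu\,\theta(\delta)\big(1+\theta(\delta)\big).$$
Up to a central translation in $2\pi\Z$, the map $\tau_\gamma$ has a fixed point. So $\tau_{[\gamma,\delta]}$ is a product of two maps with fixed points, and moves every point by less than $2\pi$. If $\theta(\delta)<0$, then $m([\gamma,\delta])$ is hyperbolic and preserves a ray. Hence $\tau_{[\gamma,\delta]}$ has a fixed point, contrary to Step 1. So $\theta\geq0$ on $\Gamma$, and the second formula gives $\theta=0$. A group is not the union of two proper subgroups, so $m(\Gamma)$ is upper or lower triangular.\smallskip

\noindent\textbf{Step 3.} \emph{Conclusion.}

If $m(\Gamma)$ fixes no boundary point, it fixes a unique point of the hyperbolic plane. Then $m(N)$ fixes this point too, and is bounded. So we assume that $m(\Gamma)$ preserves a line $\R e_{u_0}$. We need two remarks.

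(a) By Malcev's theory \cite[Chapter II]{R}, a discrete subgroup of a $1$-connected nilpotent Lie group is a cocompact lattice in a unique connected subgroup, its hull. If the discrete group acts properly on $X$, then its hull acts properly, hence freely.

(b) If a connected subgroup of $\Heis$ acts freely and is not contained in $Z$, then $m$ is bounded on its normalizer. Indeed, let $W\neq0$ be its projection to $E$. If $\beta\neq0$ and $\beta(u)=0$, then $\beta'(u)\neq0$, and $h_{\beta,c}$ has a fixed point on the leaf $u$. So the non-zero elements of $W$ are injective on $\R^2$, and by compactness the ratio of their singular values is bounded. Applying this to $A\beta m^{-1}\in W$, for one fixed non-zero $\beta\in W$, bounds $m$.

If $\Gamma\cap\Heis\not\subset Z$, we apply (b) to the hull of $\Gamma\cap\Heis$, and the proof is complete. It remains to rule out $\Gamma\cap\Heis\subset Z$.

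The $\Gamma$-orbit of $u_0$ lies in $u_0+\pi\Z$, so the stabilizer $\Gamma_1$ of the leaf $u_0$ acts cocompactly on this leaf. By Step 1, $\Gamma_1\subset\Or(n)\ltimes P$, where $P=\R\ltimes\Heis$ is nilpotent, the factor $\R$ consisting of the $\phi_\tau$ with $\tau(u_0)=u_0$ and $m$ unipotent. By Auslander's theorem \cite[Theorem 8.24]{R}, the closure of the image of a discrete group, modulo a closed connected solvable normal subgroup, has solvable identity component. So, after passing to finite index, $A(\Gamma_1)$ is abelian, and $[\Gamma_1,\Gamma_1]\subset\Gamma\cap\Heis\subset Z$. Then $\Gamma_1$ acts on the $x$-coordinate of the leaf as a cocompact abelian group of Euclidean isometries. Their displacement functions are invariant, hence bounded, so they are translations. Thus $\Gamma_1\subset P$.

The hull $H$ of $\Gamma_1$ has dimension $n+1$, the cohomological dimension of $\Gamma_1$. It is not contained in $\Heis$, since otherwise $\Gamma_1\subset Z$. So $m(H)$ is unbounded. By (b), the $n$-dimensional identity component of $H\cap\Heis$ lies in $Z$. Hence $n=1$ and $Z\subset H$. But for $n=1$, every $\beta\in E$ vanishes somewhere in the $H$-invariant interval $[u_0,u_0+\pi]$. So each element of $H$, once multiplied by a suitable element of $Z$, sends some point of the compact arc $[u_0,u_0+\pi]\times\{0\}\times\{0\}$ into this arc. By properness $H/Z$ is compact, contradicting the unboundedness of $m(H)$.
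\end{proof}

\end{document}
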